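\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\NI}{{\mathrm{\bf N}}}
\newcommand{\G}{\Gamma}
\newcommand{\IIi}{\mathrm{II_1}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\del}{\partial}

\title{Cost, isoperimetry, and rounded edge labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Lyons, Pichot and Vassout that
\[
2\beta_1(R)\leq 2C(R)-2\leq h(R)
\]
for every finitely generated ergodic equivalence relation $R$ of type $\IIi$. Here $\beta_1$, $C$ and $h$ stand for the first $\ell^2$-Betti number, the cost and the uniform isoperimetric constant. The original proof rests on the subtreeing theorem of Kechris--Miller and Pichot. We use instead a single explicit deletion of edges: the minimal spanning tree rule, applied to labels that have been rounded to integers.
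\end{abstract}

\maketitle

\section{Introduction}

A finite forest has fewer edges than vertices. Hence, in any forest, a finite set with small boundary has average degree not much larger than $2$. This paper describes a direct way of turning that observation into an upper bound for the cost of a measured equivalence relation.

Let $R$ be a finitely generated ergodic equivalence relation of type $\IIi$. Its cost $C(R)$, introduced by Levitt \cite{Levitt} and studied by Gaboriau \cite{Gaboriau00}, is half the infimum of the average degrees of the graphs that generate $R$. In \cite{Gaboriau02}, Gaboriau defined the first $\ell^2$-Betti number $\beta_1(R)$ and bounded it by $C(R)-1$. Lyons, Pichot and Vassout \cite{LPV} then introduced the uniform isoperimetric constant $h(R)$. Their main theorem extends Gaboriau's inequality to
\[
\beta_1(R)\leq C(R)-1\leq \frac{h(R)}{2}.
\]
Pichot and Vassout \cite{PV} later proved the reverse of the second inequality, which is therefore an equality.

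The proof in \cite{LPV} counts edges in a forest supplied by a theorem of Kechris and Miller \cite{KM} and of Pichot \cite{th}: every finite graphing of $R$ contains an acyclic subgraph of cost at least $C(R)$. The work lies in constructing this forest, because cutting many overlapping cycles at once may disconnect a class. One therefore runs an infinite recursion. At each stage one selects a Borel family of disjoint cycles and cuts them, and the selections are scheduled so that no cycle survives. (See \cite{Thom} for a probabilistic variant.)

For Cayley graphs there is a second route. Lyons, Peres and Schramm \cite[Theorem 3.22]{LPS} proved that the free minimal spanning forest with independent uniform labels becomes connected when an independent percolation of arbitrarily small density is added to it. Lyons deduced that its expected degree is at least twice the cost of the group (see \cite[Section 4]{EM}). Because of the independent labels, this construction takes place on an extension of the given probability space.

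Our proof needs no selection of cycles, no recursive construction and no randomness. We label the edges by any Borel injection into $[0,1]$, round the labels to finitely many values, and delete each edge that can be bypassed along strictly smaller labels. The remaining graph still generates $R$, by induction on the label. It may have cycles, but only where labels are tied, and the isoperimetric count looks at finitely many edges at a time. Among those edges, ties disappear once the rounding is fine enough.

The deletion rule is that of minimal spanning trees \cite{Kruskal}, and the count of degrees is that of \cite{LPV}. The closest precedent for the rounding is the proof of the theorem of \cite{LPS} just quoted, where connectivity is also regained by relaxing the rule by a small margin. What we add is the observation that rounding achieves this for arbitrary labels, on the original space, and leads straight to the inequality.

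Section \ref{graphs} contains the one lemma we need, and the theorem is proved in Section \ref{relations}. In Section \ref{consequences} we deduce the inequality for groups and recover the subtreeing theorem. Gaboriau's inequality is quoted without proof in \cite{LPV}; for completeness, Appendix \ref{betti} derives it from the definition of $\beta_1(R)$ by his dimension count.

\section{Deleting edges in a graph with integer labels}\label{graphs}

In this section, we state the deletion rule and establish its two properties. No measure is involved.

Let $Y$ be a locally finite simple graph and $B$ a finite set of vertices. We write $\del_Y B$ for the set of edges with exactly one endpoint in $B$, and $N_Y B$ for the set of vertices outside $B$ that have a neighbor in $B$. Thus $\abs{N_YB}\leq\abs{\del_YB}$. An edge \emph{meets} $B$ if it has at least one endpoint in $B$.

Given a labeling $c$ of the edges by non-negative integers, let $Y_c$ be the subgraph, with the same vertices, defined by the following rule, which is applied to all edges at once:
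\begin{quote}
\emph{delete $e$ if its endpoints are joined in $Y$ by a path all of whose edges have labels strictly smaller than $c(e)$.}
\end{quote}

\begin{lemma}\label{rule}
\
\begin{enumerate}
\item The graphs $Y_c$ and $Y$ have the same connected components.
\item If $B$ is finite and non-empty, and the edges of $Y$ meeting $B$ have distinct labels, then
\[
\sum_{y\in B}\deg_{Y_c}y\leq 2\abs B-2+\abs{N_YB}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $c(e)$ that the endpoints of each edge $e$ of $Y$ are connected in $Y_c$. This is clear if $e$ is kept. If $e$ is deleted, its endpoints are joined by a path of edges with smaller labels, and the induction hypothesis applies to each of these.

(2) The edges of $Y_c$ meeting $B$ form a forest, since in a cycle the edge with the largest label would have been deleted. The vertices of this forest lie in $B\cup N_YB$. So it has at most $\abs B+\abs{N_YB}-1$ edges, and at most $\abs B-1$ of them have both endpoints in $B$. The sum of the degrees counts the latter edges twice and the others once.
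\end{proof}

\begin{remark}
Part (1) fails for real labels, and this is the reason for rounding. In an infinite ladder, give the rails labels below $1/2$ and the successive rungs strictly decreasing labels above $1/2$. Then every rung is deleted.
\end{remark}

\section{The inequality for equivalence relations {\em via} rounding}\label{relations}

In this section, we fix the definitions, following \cite{Gaboriau00,LPV}, and prove the theorem by applying Lemma \ref{rule} to a graphing.

\subsection{Graphings and cost}
Let $R$ be a Borel equivalence relation with countable classes on a standard non-atomic probability space $(X,\mu)$. A \emph{partial automorphism} of $R$ is a Borel bijection between Borel subsets of $X$ whose graph lies in $R$. Those from $X$ onto $X$ form the group $[R]$. We assume that $R$ is ergodic and of type $\IIi$; the latter means that partial automorphisms preserve $\mu$. Invariant null sets are discarded without comment.

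A \emph{graphing} of $R$ is a countable family $K=\{\theta_i\}$ of partial automorphisms that generates $R$. Its cost is $C(K)=\sum_i\mu(\dom\theta_i)$, and $C(R)$ is the infimum of the costs of all graphings. The relation is \emph{finitely generated} if it has a graphing that is a finite family.

We view $K$ as a graph on $X$, with an edge between $x$ and $\theta_i(x)$ for each $x\in\dom\theta_i$. Its components are the classes of $R$, and a finite graphing has bounded degree. Loops and repeated edges can be removed by shrinking the domains. This increases neither the cost nor any boundary, so we take all graphings to be simple graphs. Since $\mu$ is invariant,
\[
C(K)=\frac12\int_X\deg_K x\,d\mu(x).
\]
Any Borel subgraph of $K$ is obtained by shrinking the domains further, and its cost is given by the same formula.

\subsection{The isoperimetric constant}
Call a non-empty finite set $A=\{\varphi_1,\dots,\varphi_n\}\subset[R]$ \emph{disjoint} if the set
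\[
A^x=\{\varphi_1(x),\dots,\varphi_n(x)\}
\]
has $n$ elements for almost every $x$. (In the language of \cite{LPV}, $A$ is a set of pairwise disjoint symmetric vertices.) The \emph{uniform isoperimetric constant} is
\[
h(R)=\inf_{K,A}\ \frac1{\abs A}\int_X\abs{\del_KA^x}\,d\mu(x),
\]
where $K$ ranges over the finite graphings of $R$ and $A$ over the disjoint subsets of $[R]$. The definition of $\beta_1(R)$ is used only in Appendix \ref{betti}, and we recall it there.

\subsection{The main inequality}

\begin{theorem}[Lyons--Pichot--Vassout]\label{main}
Every finitely generated ergodic equivalence relation $R$ of type $\IIi$ satisfies
\[
\beta_1(R)\leq C(R)-1\leq\frac{h(R)}2.
\]
\end{theorem}

\begin{proof}
For Gaboriau's inequality on the left, see Proposition \ref{gab}. To prove the one on the right, fix a finite graphing $K$, with degrees at most $D$, and a disjoint set $A=\{\varphi_1,\dots,\varphi_n\}$.

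The edges of $K$ form a standard Borel space, so there is a Borel injection $u$ from this space into $[0,1]$. For $m\geq1$, let $K_m$ be the subgraph of $K$ given by the deletion rule for the labels
\[
c_m(e)=\lfloor m\,u(e)\rfloor .
\]
It is Borel, because paths are described by the countably many words in the $\theta_i^{\pm1}$. By Lemma \ref{rule}(1), it is a graphing of $R$.

Let $T_m$ be the set of $x\in X$ such that two edges of $K$ meeting $A^x$ have the same label $c_m$. Only finitely many edges meet $A^x$, and $u$ is injective, so each $x$ lies outside $T_m$ for all large $m$. Hence $\mu(T_m)\to0$.

As each $\varphi_i$ preserves $\mu$, we have
\[
2n\,C(R)\leq 2n\,C(K_m)=\int_X\sum_{y\in A^x}\deg_{K_m}y\;d\mu(x)
\leq 2n-2+\int_X\abs{N_KA^x}\,d\mu(x)+nD\,\mu(T_m),
\]
where the last step uses Lemma \ref{rule}(2) outside $T_m$ and the degree bound on $T_m$. Letting $m\to\infty$ gives
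\begin{equation}\label{sharp}
2n\,\bigl(C(R)-1\bigr)+2\leq\int_X\abs{N_KA^x}\,d\mu(x)\leq\int_X\abs{\del_KA^x}\,d\mu(x).
\end{equation}
It remains to divide by $2n$ and take the infimum over $K$ and $A$.
\end{proof}

\begin{remark}
The proof of \eqref{sharp} does not use ergodicity. Its first inequality also yields the known version of the theorem with the vertex boundary in place of the edge boundary (see \cite[\S4.2]{PV}).
\end{remark}

\section{Two consequences of the proof}\label{consequences}

\subsection{Finitely generated groups}
For a finitely generated group $\G$, let $h(\G)$ be the infimum of $\abs{\del_YB}/\abs B$, where $Y$ ranges over the Cayley graphs of $\G$ with respect to finite generating sets and $B$ over the non-empty finite subsets of $\G$. The group case follows as in \cite{LPV}.

\begin{corollary}
Let $\G$ be infinite and finitely generated, and let $R$ be the orbit relation of an ergodic, essentially free, probability-measure-preserving action of $\G$ (a Bernoulli shift, for example). Then
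\[
2\beta_1(\G)\leq 2C(R)-2\leq h(R)\leq h(\G).
\]
\end{corollary}

\begin{proof}
Let $Y$ be the right Cayley graph of a finite generating set, and $K$ the graphing defined by the same set. For almost every $x$, the map $\gamma\mapsto\gamma^{-1}x$ is an isomorphism from $Y$ onto the component of $x$ in $K$. So for a non-empty finite $B\subset\G$, the set $A=B^{-1}\subset[R]$ is disjoint and $\abs{\del_KA^x}=\abs{\del_YB}$. This shows that $h(R)\leq h(\G)$. Now apply Theorem \ref{main} and Gaboriau's identity $\beta_1(\G)=\beta_1(R)$ \cite{Gaboriau02}.
\end{proof}

\subsection{Subtreeings}
Refining the rounding along powers of $2$ gives the theorem of \cite{KM,th} on which the original proof was based, with an explicit forest.

\begin{corollary}
Let $K$ be a finite graphing of $R$ and $u$ any Borel injection of its edges into $[0,1]$. Let $F$ be the free minimal spanning forest of $u$, obtained by deleting the edge with the largest value of $u$ from every cycle of $K$. Then $C(F)\geq C(R)$.
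\end{corollary}

\begin{proof}
If $c_m(f)<c_m(e)$, then $c_{2m}(f)<c_{2m}(e)$, so the graphings $K_{2^j}$ decrease with $j$. Moreover, $u(f)<u(e)$ if and only if $c_{2^j}(f)<c_{2^j}(e)$ for all large $j$. Since paths are finite, it follows that $F=\bigcap_jK_{2^j}$. By dominated convergence, $C(F)=\lim_jC(K_{2^j})\geq C(R)$.
\end{proof}

\appendix

\section{Comparison of the first $\ell^2$-Betti number with the cost}\label{betti}

In this section, we recall how the left-hand inequality of Theorem \ref{main} follows from the definition of $\beta_1(R)$. The result and the method are due to Gaboriau \cite{Gaboriau02}.

Write $\dim$ for the Murray--von Neumann dimension over the von Neumann algebra of $R$. Let $\Sigma$ be a measurable field of simply connected $2$-dimensional cell complexes on which $R$ acts with a fundamental domain. Exhaust it by an increasing sequence of invariant, uniformly locally finite subcomplexes $\Sigma_i$, each having a fundamental domain of finite measure. Let $\overline H_1^{(2)}(\Sigma_i)$ be the space of square-integrable $1$-cycles of $\Sigma_i$ modulo the closure of the boundaries. By definition,
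\[
\beta_1(R)=\lim_{i\to\infty}\lim_{j\to\infty}\dim\overline{\mathrm{Im}}\Bigl(\overline H_1^{(2)}(\Sigma_i)\to\overline H_1^{(2)}(\Sigma_j)\Bigr),
\]
and this number does not depend on the choices made \cite[Th\'eor\`eme 3.13]{Gaboriau02}. In particular, if $d_i$ is the boundary operator from the square-integrable $1$-chains of $\Sigma_i$ to its square-integrable $0$-chains, then
\begin{equation}\label{kernel}
\beta_1(R)\leq\liminf_{i\to\infty}\dim\ker d_i.
\end{equation}

\begin{proposition}[Gaboriau]\label{gab}
If $R$ is ergodic of type $\IIi$, then $\beta_1(R)\leq C(R)-1$.
\end{proposition}

\begin{proof}
Let $K$ be a graphing of finite cost; its degrees are finite almost everywhere. Define the fiber of $\Sigma$ at $x$ by attaching a disc along every simple cycle in the $K$-component of $x$. This fiber is simply connected. Let $G_i$ be the graph on $X$ formed by the edges of $K$ whose endpoints both have degree at most $i$. Let $\Sigma_i$ consist of all the vertices, the edges of $G_i$, and the discs bounded by cycles of $G_i$ of length at most $i$. These subcomplexes form an exhaustion of the required kind.

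The source of $d_i$ has dimension $C(G_i)\leq C(K)$, and its target has dimension $1$. The orthogonal complement of its image consists of the square-integrable $0$-chains that are constant on the components of $G_i$. This complement has dimension $\int_X\abs{[x]_i}^{-1}d\mu(x)$, where $[x]_i$ is the $G_i$-component of $x$ and $1/\infty=0$. By additivity of the dimension,
\[
\dim\ker d_i\leq C(K)-1+\int_X\frac{d\mu(x)}{\abs{[x]_i}}.
\]
The sets $[x]_i$ increase to the $R$-class of $x$, which is almost surely infinite because $R$ is ergodic and $\mu$ is non-atomic. So the integral tends to $0$, and \eqref{kernel} gives $\beta_1(R)\leq C(K)-1$. Take the infimum over $K$.
\end{proof}

\end{document}
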